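# Finite Cohen–Macaulay type gives a tilting object on the noncommutative projective scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Ueyama proved that if a connected graded AS Cohen–Macaulay algebra $A$ has finite Cohen–Macaulay type, then $\operatorname{qgr}A$ has finite global dimension. We prove that $\operatorname{qgr}A$ in fact has a canonical tilting object, so it is derived equivalent to a finite-dimensional algebra of finite global dimension. The derived equivalence holds under a weaker hypothesis, which includes bounded Cohen–Macaulay type and allows singular schemes. No Gorenstein, Koszul or FBN assumption is needed, and the field is arbitrary.

## 1. Introduction

We use the setup of Jørgensen [J1]. Thus $k$ is a field, and $A$ is a noetherian connected graded $k$-algebra with balanced dualizing complex $\omega[d]$, where $\omega$ is a bimodule. We assume $d\ge1$, since otherwise $\operatorname{qgr}A=0$.

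Let $\operatorname{gr}A$ be the category of finitely generated graded left modules, $\pi:\operatorname{gr}A\to\operatorname{qgr}A$ the quotient by the finite-dimensional modules, and $\mathfrak m=A_{\ge1}$. All Hom and Ext groups are taken in internal degree zero. "MCM" means graded maximal Cohen–Macaulay or zero. The algebra $A$ has *finite CM type* if it has finitely many indecomposable MCM modules up to isomorphism and degree shift. As in [J1], $\operatorname{qgr}A$ is *smooth* if each object has finite injective dimension.

### Previous results

Jørgensen [J1, Theorem 2.5] proved that $\operatorname{gldim}\operatorname{qgr}A\le d-1$ if $A$ is fully bounded noetherian (FBN) and of finite CM type. This is a noncommutative version of a theorem of Auslander and Huneke–Leuschke. Ueyama [U] removed the FBN hypothesis.

More is known for special classes.

- Tilting objects in $D^b(\operatorname{qgr}A)$ have been constructed for AS regular algebras [MM], for certain Gorenstein quotient singularities [MU], and for smooth noncommutative quadrics [IKU, CLW].
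- For Gorenstein algebras of finite CM type over an algebraically closed field, Hanihara [H] showed that the stable category of MCM modules is the derived category of a union of Dynkin quivers. When the Gorenstein parameter is nonnegative, Orlov's decomposition [O] then gives a full exceptional collection in $D^b(\operatorname{qgr}A)$, which need not be strong. This route requires the Gorenstein hypothesis.
- Without that hypothesis, Li and Wu [LW] relate cluster tilting modules to resolutions by infinite-dimensional graded regular algebras.

To my knowledge, finite CM type alone was not known to imply the existence of a tilting object, even for commutative $A$ with an arbitrary positive grading.

### New results

Say that $A$ has **locally bounded CM type** if, for every $s\ge0$, there is a bound on the number of generators of the indecomposable MCM modules generated in degrees between $0$ and $s$. This holds if $A$ has finite CM type. It also holds if $A$ has bounded CM type, meaning that one bound works for all indecomposable MCM modules.

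Define full subcategories of $\operatorname{gr}A$ by
$$
\begin{aligned}
\mathcal X&=\{X : X\text{ is MCM and }X_{<0}=0\},\\
\mathcal I&=\{I\in\mathcal X:\operatorname{Ext}^1(\mathcal X,I)=0\},\\
\mathcal T&=\{I\in\mathcal I: H^d_{\mathfrak m}(I)_{\ge0}=0\}.
\end{aligned}
$$
An object of a triangulated category is *tilting* if it has no self-extensions in nonzero degrees and generates the category as a thick subcategory.

**Theorem A.** *Suppose that $A$ has locally bounded CM type.*

1. *The category $\mathcal T$ has finitely many indecomposable objects up to isomorphism. Let $T$ be their direct sum, and let $\Lambda$ be the finite-dimensional algebra $\operatorname{End}(T)$.*
2. *We have $\operatorname{End}(\pi T)=\Lambda$, and $\operatorname{Ext}^n(\pi X,\pi T)=0$ for all $X\in\mathcal X$ and $n>0$.*
3. *There is a triangle equivalence*
$$D^b(\operatorname{qgr}A)\simeq D^b(\operatorname{mod}\Lambda).$$
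4. *The category $\operatorname{qgr}A$ is smooth if and only if $\operatorname{gldim}\Lambda<\infty$. In that case $\pi T$ is a tilting object.*

**Theorem B.** *Suppose that $A$ has finite CM type.*

1. *The object $\pi T$ is tilting in $D^b(\operatorname{qgr}A)$. Moreover $\operatorname{gldim}\operatorname{qgr}A\le d-1$ and $\operatorname{gldim}\Lambda\le 2d-2$.*
2. *If $A$ is also AS Gorenstein and $d\ge2$, then its Gorenstein parameter is positive, $\operatorname{gldim}\Lambda=d-1$, and $\Lambda$ is $(d-1)$-representation infinite in the sense of [HIO].*

The inequality $\operatorname{gldim}\operatorname{qgr}A\le d-1$ is the Jørgensen–Ueyama theorem. We include a short proof for completeness.

**Corollary C.** *If $A$ has locally bounded CM type, then $K_0(\operatorname{qgr}A)$ is free abelian of finite rank. Every $M\in\operatorname{gr}A$ has a rational Hilbert series whose poles are roots of unity. In particular, $\operatorname{GKdim}A$ is a finite integer.*

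Section 6 shows that the conclusion is strictly stronger, and the hypothesis of Theorem A strictly weaker, than in [J1, U].

The proof uses Orlov's embedding of $D^b(\operatorname{qgr}A)$ in $D^b(\operatorname{gr}A)$ [O]. It also uses the principle of Auslander, Buchweitz and Reiten [AB, AR1] that the Ext-injective objects of a resolving subcategory behave like a cotilting module. There are two main new steps. Proposition 3.2 shows that $\mathcal X$ has enough injectives. Lemma 4.1 implies that Orlov's subcategory is obtained simply by deleting some of the indecomposable injectives.

## 2. Preliminaries

We write $M(j)_n=M_{j+n}$, use $(-)^*$ for the graded $k$-dual, and use $\Omega$ for minimal syzygies. The category $\operatorname{gr}A$ is Hom-finite and Krull–Schmidt. We use two groups of standard facts.

**Duality** [Y, VdB]. The functor $(-)^\dagger=R\underline{\operatorname{Hom}}(-,\omega)$, where $\underline{\operatorname{Hom}}$ includes maps of all degrees, is a duality between $D^b(\operatorname{gr}A)$ and $D^b(\operatorname{gr}A^{\rm op})$. It exchanges $A(j)$ and $\omega(-j)$, and
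$$R\Gamma_{\mathfrak m}(N)^*\cong N^\dagger[d].$$
In particular, $k^\dagger\cong k[-d]$ and $R\Gamma_{\mathfrak m}\omega\cong A^*[-d]$.

For a module $M$, the cohomology of $M^\dagger$ lies in degrees $0,\dots,d$. The following are equivalent:

- $M$ is MCM;
- $H^n_{\mathfrak m}(M)=0$ for $n<d$;
- $\operatorname{Ext}^n(k(j),M)=0$ for all $j$ and all $n<d$;
- $M^\dagger$ is a module, necessarily MCM.

The MCM modules include $A$ and $\omega$. They are closed under extensions, summands and kernels of surjections. If $0\to Z\to X_{d-1}\to\cdots\to X_0$ is exact and the $X_p$ are MCM, then so is $Z$.

**Localization** [AZ, §7], [BV, §4], [O]. Let $Q$ be the quotient functor on all graded modules followed by its right adjoint. For $M,N\in D^b(\operatorname{gr}A)$ there is a triangle
$$R\Gamma_{\mathfrak m}N\to N\to RQN\to R\Gamma_{\mathfrak m}N[1],\tag{1}$$
with $R\Gamma_{\mathfrak m}RQN=0$ and $\operatorname{Hom}(\pi M,\pi N)=\operatorname{Hom}(M,RQN)$. The functor $\pi:D^b(\operatorname{gr}A)\to D^b(\operatorname{qgr}A)$ is essentially surjective. For modules $M,N$,
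$$\operatorname{Ext}^n(\pi M,\pi N)=\varinjlim_r\operatorname{Ext}^n(M_{\ge r},N).\tag{2}$$

### Degree bounds

For $N\in D^b(\operatorname{gr}A)$, put
$$i(N)=\inf\{j:H^\bullet(N)_j\ne0\},\qquad a(N)=\sup\{j:H^\bullet_{\mathfrak m}(N)_j\ne0\}.$$
By duality, $a(N)=-i(N^\dagger)$. In particular, $i(\omega(-j))=j-a(A)$.

Let $G$ be the minimal free resolution of $N^\dagger$. Since $\operatorname{Ext}^n(k(-j),N)=\operatorname{Hom}(N^\dagger,k(j)[n-d])$, we have
$$\dim_k\operatorname{Ext}^n(k(-j),N)=\text{the multiplicity of }A(j)\text{ in }G^{d-n}.\tag{3}$$
The smallest degree of a generator of $G$ is $i(N^\dagger)$. Hence
$$a(N)<0\iff \operatorname{Ext}^n(k(-j),N)=0\ \text{ for all }n\text{ and all }j\ge0.\tag{4}$$

Fix $t\ge1$ such that the terms $F_0,\dots,F_{2d+1}$ of the minimal free resolution of $k$, on either side, are generated in degrees at most $t$. The next lemma is a form of Jørgensen's regularity bound [J2].

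**Lemma 2.1.** *Let $X$ be an MCM left or right module, and let $0\le n\le d+1$. The $n$-th term of its minimal free resolution is generated in degrees at most $a(X)+t$.*

*Proof.* Duality gives $\operatorname{Ext}^n(X,k(-j))=\operatorname{Ext}^{n+d}(k(j),X^\dagger)$. This is a subquotient of $\operatorname{Hom}(F_{n+d}(j),X^\dagger)$, which is zero if $t-j<i(X^\dagger)=-a(X)$. ∎

### Orlov's subcategory

Let $\mathcal A=\{M\in\operatorname{gr}A:M_{<0}=0\}$. The modules $A(-j)$, $j\ge0$, are projective generators of $\mathcal A$. So $D^b(\mathcal A)$ is the full subcategory of $D^b(\operatorname{gr}A)$ defined by $i(N)\ge0$. Put
$$\mathcal W=\{N\in D^b(\mathcal A):a(N)<0\}.$$
Then $\mathcal T=\mathcal I\cap\mathcal W$. The following lemma is essentially in [O].

**Lemma 2.2.** *For $M\in D^b(\mathcal A)$ and $N\in\mathcal W$, the map $\operatorname{Hom}(M,N)\to\operatorname{Hom}(\pi M,\pi N)$ is bijective. For any $N\in D^b(\operatorname{gr}A)$, the object $N^+=(RQN)_{\ge0}$ lies in $\mathcal W$ and satisfies $\pi N^+\cong\pi N$. Consequently $\pi:\mathcal W\to D^b(\operatorname{qgr}A)$ is an equivalence.*

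*Proof.* The object $M$ has a free resolution generated in nonnegative degrees. For $N\in\mathcal W$, the complex $R\Gamma_{\mathfrak m}N$ is acyclic in those internal degrees. Thus $R\operatorname{Hom}(M,R\Gamma_{\mathfrak m}N)=0$, and (1) gives the first assertion.

For arbitrary $N$, the total cohomology of $(R\Gamma_{\mathfrak m}N)_{\ge0}$ is finite-dimensional by duality. So (1) gives $N^+\in D^b(\mathcal A)$. The quotient $C=RQN/N^+$ lives in negative internal degrees and is therefore a complex of torsion modules. Hence $\pi N^+\cong\pi N$ and $R\Gamma_{\mathfrak m}N^+\cong C[-1]$. The latter gives $a(N^+)<0$. ∎

## 3. The category $\mathcal X$ has enough injectives

For $q\ge\max\{0,a(A)+t\}$, put
$$\mathcal X_q=\{X\in\mathcal X:a(X)\le q\}.$$
This category is closed under extensions and summands. The next lemma needs no assumption on the CM type.

**Lemma 3.1.**

1. *Let $Y\in\mathcal X$, and let $N\in\operatorname{gr}A$ satisfy $a(N)\le q$. Every map $f:Y\to N$ factors through an object of $\mathcal X_q$.*
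2. *If $X\in\mathcal X_q$ and $\operatorname{Ext}^1(\mathcal X_q,X)=0$, then $X\in\mathcal I$.*

*Proof.* (1) Form the fibre product
$$M=N\times_{N/N_{>q}}Y/Y_{>q}.$$
Then $f$ factors as $Y\xrightarrow{u}M\xrightarrow{v}N$, where $u$ is bijective in degrees $\le q$ and $v$ is bijective in degrees $>q$. Thus $M\in\mathcal A$. The kernel and cokernel of $v$ are finite-dimensional and lie in degrees $\le q$, so $a(M)\le q$.

If $j+t\le q$, then $u$ induces isomorphisms on $\operatorname{Hom}(F_p(-j),-)$ for $p\le d$. Therefore
$$\operatorname{Ext}^n(k(-j),M)\cong\operatorname{Ext}^n(k(-j),Y)=0\qquad(n<d,\ j\le q-t).\tag{5}$$

We now construct an MCM approximation of $M$, keeping track of degrees. Let $G$ be the minimal free resolution of $M^\dagger$. Then $G^p=0$ for $p>d$. By (3) and (5), each $G^p$ with $p\ge1$ is a sum of modules $A(j)$ with $j>q-t\ge a(A)$.

Let $G^{\ge1}$ be the subcomplex formed by these terms. Its dual $K=(G^{\ge1})^\dagger$ is a complex in cohomological degrees $-d,\dots,-1$. The terms of $K$ are sums of modules $\omega(-j)$ with $j>a(A)$, so they lie in $\mathcal A$.

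Since $M^\dagger$ has no cohomology in negative degrees, $G/G^{\ge1}$ is quasi-isomorphic to the module $U=\operatorname{coker}(G^{-1}\to G^0)$. Dualizing gives a triangle
$$U^\dagger\to M\to K\to U^\dagger[1].$$
We have $H^n(U^\dagger)=0$ for $n<0$ because $U$ is a module, and for $n>0$ by the triangle. Thus $Y'=U^\dagger$ is a module. It is MCM because $Y'^\dagger=U$ is a module.

The exact sequence $H^{-1}(K)\to Y'\to M$ shows that $Y'\in\mathcal A$. Also
$$a(Y')=-i(U)\le -i(M^\dagger)=a(M)\le q.$$
So $Y'\in\mathcal X_q$. Finally, $\operatorname{Ext}^{>0}(Y,\omega(-j))=0$ implies $\operatorname{Hom}(Y,K)=0$. Hence $u$ lifts to $Y'$.

(2) Dualizing a minimal free cover of $X^\dagger$ gives an exact sequence
$$0\to X\to J\to N\to0,$$
where $J$ is a sum of shifts of $\omega$ and $N=(\Omega X^\dagger)^\dagger$. Here $a(N)=-i(\Omega X^\dagger)\le a(X)\le q$.

Let $Y\in\mathcal X$. Since $\operatorname{Ext}^1(Y,J)=0$, every class in $\operatorname{Ext}^1(Y,X)$ is the pullback of this sequence along a map $Y\to N$. By part (1), the class is pulled back from $\operatorname{Ext}^1(Y',X)$ for some $Y'\in\mathcal X_q$. It is therefore zero. ∎

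**Proposition 3.2.** *Suppose that $A$ has locally bounded CM type. Every $X\in\mathcal X$ has an exact sequence $0\to X\to I\to X'\to0$ with $I\in\mathcal I$ and $X'\in\mathcal X$.*

*Proof.* Choose $q$ as above with $X\in\mathcal X_q$, and put $s=q+t$. By Lemma 2.1, all objects of $\mathcal X_q$ have their generators and relations in degrees between $0$ and $s$. So the functor $Y\mapsto Y/Y_{>s}$ is fully faithful on $\mathcal X_q$. By hypothesis, it sends indecomposables to indecomposable modules of length at most some fixed $b$.

The Harada–Sai lemma [ARS, §VI.1] says that a composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero. Hence there is an $m$ such that every composite of $m$ radical maps in $\mathcal X_q$ is zero. Here a map is *radical* if none of its components between indecomposable summands is an isomorphism.

Call an injection in $\mathcal X_q$ *admissible* if its cokernel lies in $\mathcal X_q$. Admissible injections are closed under composition and direct sums. We construct admissible injections
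$$X=I_0\oplus Y_0\to I_1\oplus Y_1\to I_2\oplus Y_2\to\cdots,$$
where $I_n\in\mathcal I$ and $Y_n$ has no nonzero summand in $\mathcal I$.

Decompose $Y_n$ into indecomposables. By Lemma 3.1(2), each summand is the source of a nonsplit admissible injection, and such a map is radical. Let $Y_n\to E$ be the direct sum of these maps. Write $E=I'\oplus Y_{n+1}$, where $I'$ collects the summands in $\mathcal I$. Put $I_{n+1}=I_n\oplus I'$, and use the identity on $I_n$.

The components $I_n\to Y_{n+1}$ are zero. So the component $X\to Y_m$ is the composite $X\to Y_0\to\cdots\to Y_m$, which is zero by the choice of $m$. Therefore $X\to I_m$ is injective. Its cokernel is a summand of the cokernel of $X\to I_m\oplus Y_m$, and so lies in $\mathcal X$. ∎

## 4. Proof of Theorem A

In this section $A$ has locally bounded CM type. Since $\Omega\mathcal X\subseteq\mathcal X$ and $\Omega^d\mathcal A\subseteq\mathcal X$, we have
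$$\operatorname{Ext}^{>0}(\mathcal X,\mathcal I)=0,\qquad \operatorname{Ext}^{>d}(\mathcal A,\mathcal I)=0.\tag{6}$$
Objects of $\mathcal I$ are MCM, so it follows that
$$\operatorname{Ext}^n(k(-j),\mathcal I)=0\qquad(j\ge0,\ n\ne d).\tag{7}$$
For $j\ge0$, let $S_j$ be the functor $\operatorname{Ext}^d(k(-j),-)$ on $\mathcal I$.

**Lemma 4.1.** *The functor $S_j$ sends every radical map in $\mathcal I$ to zero.*

*Proof.* Put $L=\Omega^{d-1}(k(-j))\in\mathcal A$. Dimension shifting gives $S_j\cong\operatorname{Ext}^1(L,-)$. It also gives
$$H^n_{\mathfrak m}(L)=0\quad(n<d-1),\qquad H^{d-1}_{\mathfrak m}(L)\cong k(-j).$$

Let $I'\in\mathcal I$ and $0\ne\eta\in S_j(I')$. Represent $\eta$ by an extension
$$0\to I'\to E\to L\to0.$$
Since $k(-j)$ is torsion and $R\Gamma_{\mathfrak m}I'=H^d_{\mathfrak m}(I')[-d]$, we have
$$S_j(I')\cong\operatorname{Hom}(k(-j),H^d_{\mathfrak m}(I')).$$
Under this isomorphism, $\eta$ corresponds up to sign to the connecting map $H^{d-1}_{\mathfrak m}(L)\to H^d_{\mathfrak m}(I')$. To see this, apply $H^0_{\mathfrak m}$ to the factorization $k(-j)\to L[d-1]\to I'[d]$ of $\eta$.

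The connecting map is therefore nonzero. Its source is one-dimensional, so it is injective. The long exact sequence of local cohomology now shows that $E$ is MCM. Thus $E\in\mathcal X$.

For any $I\in\mathcal I$ we obtain an exact sequence
$$\operatorname{Hom}(I',I)\to\operatorname{Ext}^1(L,I)\to\operatorname{Ext}^1(E,I)=0.$$
So every element of $S_j(I)$ has the form $S_j(g)\eta$ for some $g:I'\to I$.

Now let $f:I\to I'$ be a map between indecomposables of $\mathcal I$, and suppose that $\eta=S_j(f)\xi\ne0$ for some $\xi$. Choose $g$ with $S_j(g)\eta=\xi$. Then $S_j(gf)$ fixes $\xi\neq0$, so $gf$ is not nilpotent. The algebra $\operatorname{End}(I)$ is local and finite-dimensional, so $gf$ is invertible. Thus $f$ is a split injection, and hence an isomorphism. ∎

For $\mathcal J=\mathcal I$ or $\mathcal T$, let $\mathcal K(\mathcal J)$ be the homotopy category of bounded below complexes with terms in $\mathcal J$ and with bounded cohomology. Splitting off contractible summands, starting from the left, makes any such complex *minimal*, meaning that its differentials are radical.

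**Proposition 4.2.** *The natural functor $\mathcal K(\mathcal T)\to D^b(\mathcal A)$ is an equivalence onto $\mathcal W$. Moreover, let $N\in\mathcal W$.*

- *(a) If $H^n(N)=0$ for $n<0$, then $N$ has a minimal representative in degrees $\ge-d$.*
- *(b) If there is an $n_0$ with $\operatorname{Hom}(\mathcal X,N[n])=0$ for all $n\ge n_0$, then every minimal representative of $N$ is bounded.*

*Proof.* We first show that $\mathcal K(\mathcal I)\to D^b(\mathcal A)$ is an equivalence.

Truncating a free resolution represents any $N\in D^b(\mathcal A)$ by a bounded complex over $\mathcal X$. If $H^{<0}(N)=0$, we may truncate in degree $-d$. By Proposition 3.2, the exact category $\mathcal X$ has enough injectives. So this complex has an injective resolution with terms in $\mathcal I$ and the same lower bound (the dual of [B, Theorem 12.7]). This proves essential surjectivity and the bound in (a).

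Let $I^\bullet,J^\bullet\in\mathcal K(\mathcal I)$. For $p\gg0$ the complex $I^\bullet$ is exact in degrees $\ge p$, so its module of cocycles $Z^p$ lies in $\mathcal X$. For such $p$, the truncation $X^\bullet=\tau^{\le p}I^\bullet$ is a bounded complex over $\mathcal X$. The quotient $C^\bullet=I^\bullet/X^\bullet$ is bounded below and exact, with terms and cocycles in $\mathcal X$.

By (6), the usual inductive construction of homotopies shows that $\operatorname{Hom}^\bullet(C^\bullet,J^\bullet)$ is acyclic. Also $\operatorname{Hom}^\bullet(-,J^\bullet)$ is exact on $0\to X^\bullet\to I^\bullet\to C^\bullet\to0$. Hence
$$\operatorname{Hom}_K(I^\bullet,J^\bullet)=\operatorname{Hom}_K(X^\bullet,J^\bullet)=\operatorname{Hom}_D(X^\bullet,J^\bullet)=\operatorname{Hom}_D(I^\bullet,J^\bullet),$$
where the middle equality again uses (6). This proves full faithfulness.

Now let $I^\bullet\in\mathcal K(\mathcal I)$ be minimal, and let $j\ge0$. By (7), the spectral sequence with terms $\operatorname{Ext}^n(k(-j),I^p)$ has only one nonzero row. By Lemma 4.1, the differentials in that row vanish. Thus
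$$\operatorname{Ext}^{p+d}(k(-j),I^\bullet)\cong S_j(I^p).$$
By (4) and (7), $I^\bullet$ lies in $\mathcal W$ if and only if every $I^p$ lies in $\mathcal T$. This proves the asserted equivalence.

For (b), take $p\gg0$. The inclusion $Z^p\to I^p$ is a cocycle of $\operatorname{Hom}(Z^p,I^\bullet)$, with class in $\operatorname{Hom}(Z^p,N[p])=0$. So the surjection $I^{p-1}\to Z^p$ splits. Hence $I^\bullet$ is split exact in large degrees, and minimality forces it to vanish there. ∎

By Lemma 2.2 and Proposition 4.2,
$$\mathcal K(\mathcal T)\simeq\mathcal W\simeq D^b(\operatorname{qgr}A).\tag{8}$$

**The shifts of $\omega$.** For $M\in\operatorname{gr}A$ and $j\in\mathbb Z$, the triangle (1) gives an exact sequence
$$
\begin{aligned}
\operatorname{Ext}^n(M,\omega(-j))&\to\operatorname{Ext}^n(\pi M,\pi\omega(-j))\\
&\to\operatorname{Ext}^{n+1-d}(M,A^*(-j))\to\operatorname{Ext}^{n+1}(M,\omega(-j)).
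\end{aligned}\tag{9}
$$
Here $A^*$ is injective, and $\operatorname{Hom}(M,A^*(-j))=(M_j)^*$. In particular, the second term vanishes for $n>d$.

Apply Lemma 2.2 and Proposition 4.2(a),(b) to $\omega(-j)^+$. We find that $\pi\omega(-j)$ corresponds under (8) to a **bounded** complex $B_j$ over $\mathcal T$, concentrated in degrees $\ge-d$.

**Proof of Theorem A(1).** Let $T$ be the direct sum of the distinct indecomposables occurring in $B_{-1},\dots,B_{-t}$. We show that $\mathcal T=\operatorname{add}T$, the category of summands of finite direct sums of copies of $T$.

Let $I\in\mathcal T$. Then $i(I^\dagger)\ge1$ and $a(I^\dagger)\le0$. By Lemma 2.1, the first $d+1$ terms of the minimal free resolution of $I^\dagger$ are generated in degrees between $1$ and $t$. Dualizing gives an exact sequence
$$0\to I\to J^0\to\cdots\to J^d\to N\to0,\qquad J^p\in\operatorname{add}\bigl(\omega(1)\oplus\cdots\oplus\omega(t)\bigr).$$
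By Lemma 2.2 and (6),
$$\operatorname{Ext}^{d+1}(\pi N,\pi I)=\operatorname{Ext}^{d+1}(N_{\ge0},I)=0.$$
So the triangle $\pi I\to\pi J^\bullet\to\pi N[-d]\to\pi I[1]$ splits. By (8), $I$ lies in the thick subcategory of $K^b(\mathcal T)$ generated by $B_{-1},\dots,B_{-t}$, and hence in the one generated by $T$.

Let $\mathcal T/[T]$ be the quotient by the maps factoring through $\operatorname{add}T$. The triangle functor $K^b(\mathcal T)\to K^b(\mathcal T/[T])$ kills $T$, so it kills $I$. Thus the identity of $I$ factors through $\operatorname{add}T$, and $I\in\operatorname{add}T$. ∎

**Proof of Theorem A(2).** This follows from Lemma 2.2 and (6), since $T\in\mathcal I\cap\mathcal W$. ∎

**Proof of Theorem A(3).** The functor $\operatorname{Hom}(-,T)$ is a duality from $\operatorname{add}T$ to the finitely generated projective left $\Lambda$-modules.

For $I^\bullet\in\mathcal K(\mathcal T)$, the complex $\operatorname{Hom}(I^\bullet,T)$ is bounded above. Its $n$-th cohomology is $\operatorname{Hom}_D(I^\bullet,T[n])$, which vanishes for $n\ll0$ because $I^\bullet$ has bounded cohomology. We therefore obtain a fully faithful triangle functor
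$$\Phi=\operatorname{Hom}(-,T):\mathcal K(\mathcal T)^{\rm op}\to D^b(\Lambda\text{-mod}).$$

To prove essential surjectivity, we first bound the projective dimensions of the right $\Lambda$-modules $(T_j)^*$. Let $j\ge0$. Since $T^\dagger$ is a module living in positive degrees, $\operatorname{Ext}^n(T,\omega(-j))=0$ for all $n$. By (9), which is natural in $M$,
$$H^n\operatorname{Hom}(T,B_j)\cong\begin{cases}(T_j)^*&n=d-1,\\0&n\ne d-1.\end{cases}$$
The complex $\operatorname{Hom}(T,B_j)$ is a bounded complex of projective right $\Lambda$-modules in degrees $\ge-d$. Hence
$$\operatorname{pd}_\Lambda (T_j)^*\le2d-1\qquad\text{for all }j\ge0.\tag{10}$$

Represent a given object of $D^b(\Lambda\text{-mod})$ by a bounded above complex $P$ of finitely generated projectives. Then $P\cong\operatorname{Hom}(I^\bullet,T)$ for a bounded below complex $I^\bullet$ over $\mathcal T$. It remains to show that $I^\bullet$ has bounded cohomology.

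The natural map $(T_j)^*\otimes_\Lambda\operatorname{Hom}(I,T)\to(I_j)^*$ is bijective for $I=T$, and hence for all $I\in\mathcal T$. Therefore
$$\bigl((I^\bullet)_j\bigr)^*\cong(T_j)^*\otimes_\Lambda^{L}P.$$
Since $P$ has bounded cohomology, (10) confines the cohomology of the right side to a finite interval independent of $j$. So $I^\bullet\in\mathcal K(\mathcal T)$.

Thus $\Phi$ is an equivalence. Composing with (8) and $k$-duality gives $D^b(\operatorname{qgr}A)\simeq D^b(\operatorname{mod}\Lambda)$, where $\operatorname{mod}\Lambda$ denotes finite-dimensional right modules. ∎

**Proof of Theorem A(4).** Since $\Phi(T)=\Lambda$, we have $\operatorname{gldim}\Lambda<\infty$ if and only if $\pi T$ generates $D^b(\operatorname{qgr}A)$ as a thick subcategory. In that case $\pi T$ is tilting by part (2).

If $\operatorname{qgr}A$ is smooth, then by Lemma 2.2, Proposition 4.2(b) applies to every object of $\mathcal W$. So $\pi T$ generates.

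Conversely, $\pi T$ has finite injective dimension by Lemma 2.2 and (6). If $\pi T$ generates, then every object has finite injective dimension. ∎

## 5. Proofs of Theorem B and Corollary C

**Proof of Theorem B(1).** We begin with a short version of the splitting argument in [J1, Lemma 2.3]. By finite CM type, there is a $w$ such that each indecomposable MCM module $Z$ is generated in degrees at most $i(Z)+w$. Let $N$ be an MCM module generated in degrees at most $g$. We claim that
$$\operatorname{Ext}^1(X,N)=0\quad\text{for every MCM module }X\text{ with }i(X)>g+w.\tag{11}$$

In an extension $0\to N\to E\to X\to0$, the module $E$ is MCM. Write $E=E'\oplus E''$, where $E'$ collects the indecomposable summands $Z$ with $i(Z)\le g$. For degree reasons, the maps $N\to E''$ and $E'\to X$ are zero. So $N=E'$, which proves (11).

Let $M\in\operatorname{gr}A$ and $n\ge d$. For $r\gg0$ we have $H^0_{\mathfrak m}(M_{\ge r})=0$. Then $\Omega^{n-1}(M_{\ge r})$ is MCM and lives in degrees $\ge r$. By (2) and (11), $\operatorname{Ext}^n(\pi M,\pi N)=0$ for every MCM module $N$. Every module has a finite resolution by MCM modules, so the same vanishing holds for all $N\in\operatorname{gr}A$.

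Thus $\operatorname{gldim}\operatorname{qgr}A\le d-1$. By Theorem A(4), $\pi T$ is tilting and $e=\operatorname{gldim}\Lambda$ is finite. Note that $\Lambda\ne0$, since $\pi A\ne0$. The functor $\operatorname{Ext}^e_\Lambda$ is right exact in each variable, so
$$\operatorname{Ext}^e_\Lambda(\Lambda^*,\Lambda)\ne0.\tag{12}$$

View $\Phi$ as a duality on $D^b(\operatorname{qgr}A)$, and choose $V$ with $\Phi(V)=\Lambda^*$. For $F\in\operatorname{qgr}A$,
$$\operatorname{Hom}(V,F[-n])\cong\operatorname{Hom}(\Phi(F)[n],\Lambda^*)\cong\operatorname{Ext}^n(F,\pi T)^*.$$
This vanishes for $n>d-1$. Taking $F$ to be the top cohomology of $V$ shows that $H^p(V)=0$ for $p>d-1$. Consequently
$$\operatorname{Ext}^n_\Lambda(\Lambda^*,\Lambda)\cong\operatorname{Hom}(\pi T,V[n])=0\qquad(n>2d-2).$$
By (12), $e\le2d-2$. ∎

**Proof of Theorem B(2).** Let $\ell$ be the Gorenstein parameter. The autoequivalence $\sigma=\omega\otimes_A-$ is a twist by a graded automorphism followed by the shift $(-\ell)$. It preserves MCM modules and raises $i(-)$ by $\ell$.

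Finite CM type is left–right symmetric by duality, so both $\operatorname{qgr}A$ and $\operatorname{qgr}A^{\rm op}$ have finite global dimension. Serre duality [dNV, Appendix A] then says that $\sigma[d-1]$ is a Serre functor on $D^b(\operatorname{qgr}A)$. In particular,
$$\operatorname{Ext}^{d-1}(\pi\sigma^{-1}T,\pi T)\cong\Lambda^*\ne0.$$
If $\ell\le0$, then $\sigma^{-1}T\in\mathcal X$. This contradicts Theorem A(2), since $d\ge2$.

Thus $\ell>0$, and $\sigma^rT\in\mathcal X$ for all $r\ge0$. Theorem A(2) gives
$$\operatorname{Ext}^n(\pi\sigma^rT,\pi T)=0\qquad(r\ge0,\ n\ne0).\tag{13}$$

Consider the covariant equivalence $D^b(\operatorname{qgr}A)\simeq K^b(\operatorname{add}T)\simeq D^b(\operatorname{mod}\Lambda)$ induced by $\operatorname{Hom}(T,-)$. It sends $\pi T$ to $\Lambda$. By uniqueness of Serre functors, it identifies $\sigma$ with
$$\nu_{d-1}=(-\otimes^L_\Lambda\Lambda^*)[1-d].$$
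For $r=1$, (13) says that $\operatorname{Ext}^n_\Lambda(\Lambda^*,\Lambda)=0$ unless $n=d-1$. So $\operatorname{gldim}\Lambda=d-1$ by (12). For general $r\geq0$, it says that $\nu_{d-1}^{-r}\Lambda$ is concentrated in degree zero. These two properties are the definition of a $(d-1)$-representation infinite algebra. ∎

**Proof of Corollary C.** By Theorem A, $K_0(\operatorname{qgr}A)\cong K_0(\operatorname{mod}\Lambda)$, which is free of finite rank.

By (1) and duality, the Euler characteristic
$$\chi(F)=\sum_p(-1)^p\dim_k\operatorname{Ext}^p(\pi A,F)$$
is well defined on this group, and $\chi(\pi M(n))=\dim_kM_n$ for $n>a(M)$. The degree shift acts on $K_0$ by an integer matrix. By Cayley–Hamilton, the numbers $\dim_kM_n$ eventually satisfy a monic linear recurrence over $\mathbb Z$.

So the Hilbert series of $M$ is a rational function over $\mathbb Q$, and the reciprocals of its poles form a Galois-stable set of algebraic integers. Noetherian connected graded algebras have subexponential growth [SZ], so these reciprocals have absolute value at most $1$. By Kronecker's theorem they are roots of unity. Thus $\dim_kM_n$ is eventually a quasi-polynomial, which gives the assertion about GK dimension. ∎

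## 6. Examples

**Regular algebras.** If $A$ is AS regular with Gorenstein parameter $\ell$, then all MCM modules are free and $a(A(-j))=j-\ell$. So $T=\bigoplus_{j=0}^{\ell-1}A(-j)$. This recovers the Beilinson-type tilting object of [MM].

**A non-Gorenstein algebra.** Let $A$ be the second Veronese subring of $\mathbb C[x,y,z]$, regraded to be generated in degree one. By [AR2], its indecomposable MCM modules correspond to the bundles $\mathcal O(n)$ and $\Omega^1(2n+1)$ on $\mathbb P^2$. Computing their cohomology gives
$$\pi T=\mathcal O(-1)\oplus\mathcal O(1)\oplus\Omega^1(3).$$
In particular, $A$ need not be a summand of $T$.

**The hypothesis of Theorem A is strictly weaker than finite type.** The ring $\mathbb C[x_0,\dots,x_d]/(x_1^2+\cdots+x_d^2)$ is an $A_\infty$ singularity. It has bounded but infinite CM type by the classification in [BGS]. Its projective scheme is singular, and Theorem A still applies.

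**The conclusion is strictly stronger than smoothness.** The homogeneous coordinate ring of a smooth complex plane cubic satisfies our setup with $d=2$, and $\operatorname{gldim}\operatorname{qgr}A=1$. However, $K_0(\operatorname{qgr}A)$ contains the Picard group of the curve and is not finitely generated. So $\operatorname{qgr}A$ is not derived equivalent to any finite-dimensional algebra.
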